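# On Hilbert polynomials and Fano manifolds of middle index

Claude

*Autonomous unpublished manuscript*

## Introduction.

The Hilbert polynomial is a classical means of recognising a Fano manifold of large index: Kodaira vanishing supplies roots, Serre duality reflects them, and the degree leaves little freedom. To start such an argument one needs a divisor which divides the canonical class. In this paper we use it where that divisor is not yet known to exist. On a Fano manifold with two contractions the Euler characteristic may vanish along whole lines in the plane of divisor classes, and hence also at classes which are only rational. One can then compute the Hilbert polynomial of a $\mathbb Q$-divisor first, and prove afterwards that the divisor is integral.

We obtain in this way a short proof of the theorem of Ballico and Wiśniewski [BW, 6.8]. It lists the Fano manifolds of dimension $2r$ and index $r$ which are projectivizations of non-locally free sheaves. Their proof is the only one we know of. It starts from the structure theorems for the second contraction in [W2] and [AW]. Two cases are settled by the classifications of projective and quadric bundles in [PSW2] and [W2]. The other two require the lists of nef bundles in [PSW1] and [SW], Lazarsfeld's theorem on images of projective spaces, and a theory of extensions to locally free sheaves. Later work on neighbouring problems, such as [Ka] and [Wa], identifies the base by the deep characterisations of projective spaces and quadrics in [CMS] and [Mi].

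None of these results is used here, and we never need to describe the fibres of the second contraction. The base is only assumed to be normal. The proof also covers $r=2$, which lies outside the set-up of [BW, 6.0] and belongs to Mukai's classification [Mu].

Several ingredients are borrowed, although we prove them in the form we need. Section 1 adapts [BW, 1.4, 2.4, 4.6] and Mori's use of formal functions in [Mo]. Section 2 is a version of the Comparison Lemma [PSW2, 3.1], compare also [Ka]. Counting roots goes back to [KO], and the parallel lines on which the Hilbert polynomial of a fibration vanishes are studied in [BLS] and [LT]. Jets were used to characterise projective space in [BS]. Vanishing theorems were applied to nef bundles, much as in our last section, in [Oh] and [Ka, 4.3]. What seems to be new is the computation at non-integral classes in Section 3 and the passage to integrality in Lemma 4.2.

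The first section describes a singular fibre and finds a line which meets it. In the second we show that this line spans the other extremal ray. Section 3 computes the Hilbert polynomial of the base. In Section 4 we read off the base and the sheaf; the result is stated as Theorem 4.6.

**Notation and assumptions.** Varieties are complex and projective. Projectivization is understood in the sense of Grothendieck. As in [BW], the sheaves which we projectivize are torsion-free of rank at least 2. We write $\equiv$ for numerical equivalence, which for divisors on a Fano manifold is linear equivalence. A divisor and its pull-back are often denoted by the same letter.

Besides the cone and contraction theorems [KM, Ch. 3], we use the following standard facts about a manifold $V$ of dimension $n$.

* **(a)** If $D$ is a nef divisor of numerical dimension $\nu$, then $H^i(K_V+D)=0$ for $i>n-\nu$ (Kodaira, Kawamata–Viehweg; [L, 4.3.7]).
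* **(b)** If $-K_V$ is $n+1$, resp. $n$, times an ample divisor $A$, then $(V,A)$ is $(\mathbf P^n,\mathcal O(1))$, resp. the quadric $(\mathbf Q^n,\mathcal O(1))$, [KO].
* **(c)** If $V$ is Fano, every point lies on a rational curve $C$ with $-K_V\cdot C\le n+1$. Any rational curve $C$ on $V$ moves in a family of dimension at least $-K_V\cdot C+n-3$. Rational curves which move with two points fixed degenerate to a reducible or non-reduced cycle (Mori; [Ko, V.1.6, II.1, II.2, II.5]).
* **(d)** Let $\varphi$ contract an extremal ray on whose rational curves $-K_V$ has degree at least $l>0$. Then $\dim \operatorname{Exc}\varphi+\dim G\ge n+l-1$ for every component $G$ of a non-trivial fibre, [I, 0.4], [W1, 1.1].
* **(e)** A coherent sheaf $\mathcal F$ on $\mathbf P^n$ with $H^i(\mathcal F(-i))=0$ for all $i>0$ is spanned (Castelnuovo–Mumford; [L, 1.8.3]).

## 1. Singular fibres.

*(1.0).* Throughout the paper $X$ is a manifold of dimension $2r$ with $-K_X=rH$ and $H$ ample. We assume that $X=\mathbf P(\mathcal E)$ for a non-locally free sheaf $\mathcal E$ on a normal variety $Y$. The projection is $p:X\to Y$, and $S\subset Y$ is the set where $\mathcal E$ is not free. Every scheme-theoretic fibre of $p$ is a projective space.

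**Lemma 1.1.** *The rank of $\mathcal E$ is $r$, so $r\geq2$. The variety $Y$ is smooth of dimension $r+1$ and $S$ is finite. Near $y\in S$ there is an exact sequence*
$$0\longrightarrow\mathcal O\xrightarrow{(s_0,\dots,s_r)}\mathcal O^{r+1}\longrightarrow\mathcal E\longrightarrow0$$
*in which $s_0,\dots,s_r$ are local coordinates at $y$.*

**Proof.** By adjunction on a general fibre, $r$ divides the rank of $\mathcal E$. A torsion-free sheaf on a normal curve is locally free, so $\dim Y\ge2$ and the rank is less than $2r$. Thus the rank is $r$ and $\dim Y=r+1$. Outside $S$ the map $p$ is a projective bundle, so $Y$ is smooth there.

Let $F\cong\mathbf P^m$, $m\ge r$, be the fibre over $y\in S$. Let $h$ be its hyperplane class and $N$ its normal bundle. Since Grassmannians are proper, general fibres specialize to a linear subspace $\Pi\cong\mathbf P^{r-1}$ of $F$. Cohomology classes of $X$ restrict to $\Pi$ as they do to a general fibre. Hence $H|_F=h$, $[F]|_\Pi=0$ and $c(T_X)|_\Pi=(1+h)^r$, so that
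$$c(N)|_\Pi=(1+h)^{-(m+1-r)}.$$
If $m>r$, then $N$ has rank $2r-m\le r-1$, and the formula shows that its top Chern class is non-zero on $\Pi$. But that class is $[F]|_\Pi=0$. Therefore $m=r$ and $\det N^*=\mathcal O(1)$.

The ideal of $F$ is $\mathfrak m_y\mathcal O_X$, so $N^*$ is spanned. Its classifying map embeds $F$ as a linear subspace of a Grassmannian. There are two kinds of such subspaces, and accordingly $N^*$ is $T\mathbf P^r(-1)$ or $\mathcal O(1)\oplus\mathcal O^{r-1}$. In both cases $H^1(S^jN^*)=0$ for all $j$, and $\bigoplus_j H^0(S^jN^*)$ is a polynomial ring. By the theorem on formal functions $\widehat{\mathcal O}_{Y,y}$ is a power series ring, so $Y$ is smooth.

Finally, $\mathcal E_y$ has $r+1$ minimal generators. Their module of relations is reflexive of rank one, hence generated by a single relation $(s_0,\dots,s_r)$ with $s_i\in\mathfrak m_y$. Locally $X$ is the hypersurface $\sum s_it_i=0$ in $Y\times\mathbf P^r$. Its smoothness along $F$ means that the differentials $ds_i$ are independent at $y$. In particular $y$ is isolated in $S$. ∎

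*(1.2).* Outside a subset of codimension $r\geq2$, the manifold $X$ is a projective bundle. Thus $\operatorname{Pic}X=\operatorname{Pic}Y\oplus\mathbb Z H$. From now on we twist $\mathcal E$ so that $\mathcal O_{\mathbf P(\mathcal E)}(1)=\mathcal O(H)$. The canonical bundle formula and the local equation $\sum s_it_i=0$ then give
$$\det\mathcal E=\mathcal O(-K_Y),\qquad Rp_*\mathcal O_X=\mathcal O_Y,\qquad Rp_*\mathcal O(H)=\mathcal E.$$
All lines in fibres of $p$ have the same numerical class, which we call $\lambda$. We fix a point $y\in S$ and its fibre $F\cong\mathbf P^r$.

**Lemma 1.3.** *The manifold $Y$ is Fano. There is a rational curve $\ell\subset X$ meeting $F$ such that*
$$H\cdot\ell=1,\qquad -p^*K_Y\cdot\ell=r+c,\quad\text{where } c\in\{1,2\}.$$

**Proof.** Let $f:C\to Y$ be the normalisation of a curve. The sequences of 1.1 remain exact on $C$. So $f^*\mathcal E$ has degree $-K_Y\cdot C$, and it has torsion at each point over $S$. Let $\mathcal E_C$ be its quotient by the torsion. The map $\mathbf P(\mathcal E_C)\to X$ is finite, so $\mathcal E_C$ is ample.

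Take $L$ ample on $Y$ and a rational $\varepsilon>0$ with $H-\varepsilon L$ ample. Then $-K_Y\cdot C\ge\deg\mathcal E_C\ge r\varepsilon L\cdot C$ for all $C$, and so $-K_Y$ is ample.

By (c) we can now take for $C$ a rational curve through $y$ with $-K_Y\cdot C\le r+2$. Then
$$r\le\deg\mathcal E_C<-K_Y\cdot C\le r+2.$$
Thus $-K_Y\cdot C$ is $r+1$ or $r+2$. Moreover $\deg\mathcal E_C<2r$, so $\mathcal E_C$ has a direct summand $\mathcal O(1)$. The image in $X$ of the corresponding section is the curve $\ell$. ∎

## 2. The second contraction.

*(2.0).* We put $d=r+c$ and define two $\mathbb Q$-divisors
$$A=-K_Y/d,\qquad M=H-A.$$
They satisfy $A\cdot\ell=M\cdot\lambda=1$ and $A\cdot\lambda=M\cdot\ell=0$. The main difficulty is to show that they are integral. In this section we show that they span the nef cone of $X$. The first lemma is of a well-known type, cf. [BSW] and [O].

**Lemma 2.1.** *There is a subvariety $W\subset X$ of dimension at least $2r-1$ covered by curves which are numerically equivalent to $\ell$ and meet $F$. The class of every curve in $W$ is a non-negative combination of $\lambda$ and $\ell$.*

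**Proof.** By (c), $\ell$ moves in a family of rational curves of dimension at least $3r-3$. This family is proper because $H\cdot\ell=1$. In the universal $\mathbf P^1$-bundle, the inverse image of $F$ is locally given by $r$ equations, so it has a component $V$ of dimension at least $2r-2$. No curve of the family lies in $F$, so $V$ is finite over the parameter space. By base change we get a $\mathbf P^1$-bundle $U\to V$ with a section $\sigma$, and a map $\mathrm{ev}:U\to X$ with $\mathrm{ev}(\sigma)\subset F$. Put $W=\mathrm{ev}(U)$.

Let $\Gamma\subset U$ be a curve other than a fibre. On the normalised ruled surface over its image in $V$ we have $\Gamma\equiv m\sigma_\Gamma+t\cdot(\text{fibre})$, where $\sigma_\Gamma$ is the section induced by $\sigma$ and $m>0$. Hence
$$\mathrm{ev}_*\Gamma\equiv m\,\mathrm{ev}_*\sigma_\Gamma+t\ell .$$
The first term is a non-negative multiple of $\lambda$, and $t=A\cdot \mathrm{ev}_*\Gamma\ge0$. This proves the last assertion.

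If $\Gamma$ were contracted to a point outside $F$, the same formula would show that $\sigma_\Gamma$ is contracted to a point of $F$. Our curves would then move with two points fixed, contrary to (c). So $\mathrm{ev}$ is generically finite and $\dim W\ge2r-1$. ∎

**Lemma 2.2.** *Let $\varphi:X\to Z$ be the contraction of an extremal ray not containing $\lambda$. Then all its fibres have dimension at most $r$, and $\dim\operatorname{Exc}\varphi\ge2r-1$. Its non-trivial fibres have dimension at least $r-1$, and some fibre has dimension at least $2$.*

**Proof.** No curve is contracted by both $p$ and $\varphi$. A component of a fibre of dimension greater than $r$ would therefore map onto $Y$. It would then meet $F$, necessarily in positive dimension, which is impossible. The remaining assertions follow from (d), except for the last one when $r=2$.

Suppose that $r=2$ and that no fibre has dimension 2. By (d), $\varphi$ is of fibre type. It is equidimensional, and its general fibre is a $\mathbf P^1$ of degree one with respect to the ample divisor $H$. Such a map is a $\mathbf P^1$-bundle over a smooth base, [F, 2.12]. Thus
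$$b_4(X)=b_4(Z)+b_2(Z)=2(b_2(X)-1)=b_4(Y)+b_2(Y).$$
The injection $H^4(Y,\mathbb Q)\oplus H^2(Y,\mathbb Q)\to H^4(X,\mathbb Q)$, $(u,v)\mapsto p^*u+H\cdot p^*v$, is therefore onto. But every class in its image vanishes on $F$, while $H^2\cdot F=1$. ∎

**Proposition 2.3.** *We have $\rho(X)=2$ and $\rho(Y)=1$. The extremal rays of $X$ are spanned by $\lambda$ and $\ell$. If $\varphi:X\to Z$ is the contraction of $\ell$, then $\varphi(W)\subset\varphi(F)$, and either $\varphi(F)=Z$ or $p(W)=Y$.*

**Proof.** Let $R$ be an extremal ray not containing $\lambda$. If $W$ contains a curve of $R$, then $\ell\in R$ by 2.1, and so the contraction of $R$ maps $W$ into the image of $F$. Such a curve exists if $W=X$, or if $W$ is a divisor with $W\cdot R<0$. It also exists if $W$ is a divisor with $W\cdot R>0$: intersect $W$ with a fibre of dimension at least 2.

Suppose that $p(W)\ne Y$. Then $W$ is a divisor and $W\cdot\lambda=0$. Choose an extremal ray $R$ with $W\cdot R>0$, and let $\varphi$ be its contraction. By the above, $\ell\in R$ and $\dim\varphi(W)\le r<\dim W$. If $\varphi$ were birational, $W$ would be its exceptional divisor and would be negative on $R$. So $\varphi$ is of fibre type, and $W$ meets all its fibres. Thus $Z=\varphi(W)=\varphi(F)$, whence $\rho(Z)=1$ and $\rho(X)=2$.

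Suppose that $p(W)=Y$. Then $\rho(Y)=1$ by 2.1, so $\rho(X)=2$. Let $R$ be the ray not containing $\lambda$, and $\varphi$ its contraction. If $W$ contains no curve of $R$, then $W$ is a divisor with $W\cdot R=0$. It is then disjoint from $\operatorname{Exc}\varphi$. It is also the pull-back of an ample divisor, since $\rho(Z)=1$. These two facts are incompatible, because $\dim\varphi(\operatorname{Exc}\varphi)\ge r-1>0$ by 2.2. Hence $\ell\in R$. ∎

## 3. The Hilbert polynomial.

*(3.0).* From now on $\varphi:X\to Z$ is the contraction of $\ell$. The divisor $M$ is the pull-back of an ample $\mathbb Q$-divisor on $Z$, and $aM+bA$ is ample for $a,b>0$. Consider the Riemann–Roch polynomial
$$\chi(a,b)=\int_X e^{aM+bA}\operatorname{td}(X).$$
It is the Euler characteristic of $aM+bA$ whenever this class is integral. The classes $H=M+A$, $dA$ and $dM$ are integral. By (a), $\chi(0,0)=1$, and for positive multiples $m$ of $d$ we have
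$$\chi(m,0)=h^0(Z,mM),\qquad \chi(0,m)=h^0(Y,mA).$$
Serre duality on $X$ and on $Y$ gives the following identities. They hold for multiples of $d$, hence for all $a$ and $b$:
$$\chi(a,b)=\chi(-r-a,-r-b),\tag{3.0.1}$$
$$\chi(0,b)=(-1)^{r+1}\chi(0,-r-c-b).\tag{3.0.2}$$

Let $0<i<r$ and let $m$ be a positive multiple of $d$. The divisor $mA-iH$ has no higher cohomology by (a). It has no sections, being negative on the fibres of $p$. So the polynomial $\chi(-i,b)$ has infinitely many zeros, and
$$\chi(-i,b)=0\qquad\text{for } 0<i<r \text{ and all } b.\tag{3.0.3}$$
We now do the same with $\varphi$ in place of $p$.

**Lemma 3.1.** *If $\varphi$ is of fibre type, then $\chi(0,-j)=\chi(-j,0)=0$ for $j=1,\dots,r$.*

**Proof.** The preceding argument, applied to $mM-jH$, gives $\chi(a,-j)=0$ for $0<j<r$ and all $a$. By (3.0.2),
$$\chi(0,-r)=(-1)^{r+1}\chi(0,-c).$$
If $c<r$, the right side is zero. Otherwise $c=r=2$, and the equation itself says that $\chi(0,-2)=0$. Finally $\chi(-r,0)=\chi(0,-r)$ by (3.0.1), and the remaining zeros are given by (3.0.3). ∎

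**Lemma 3.2.** *If $\varphi$ is birational, then again $\chi(0,-j)=0$ for $j=1,\dots,r$. Moreover $W\equiv M-A$ and $\chi(1,0)=2r+2$.*

**Proof.** Here $W$ is the exceptional divisor, and $p(W)=Y$ by 2.3. So $W\equiv kM-eA$, where $k=W\cdot\lambda$ and $e=-W\cdot\ell$ are positive integers. Put
$$\Delta(a,b)=\chi(a,b)-\chi(a-k,b+e).$$
Let $1\le j\le r$ and $D=mM-jH$, with $m$ a large multiple of $d$. By (a), neither $D$ nor $D-W$ has higher cohomology. Every section of $D$ vanishes on $W$, since $D\cdot\ell<0$. Hence $\Delta(m-j,-j)=0$, and so
$$\Delta(a,-j)=0\qquad\text{for }1\le j\le r\text{ and all }a.\tag{3.2.1}$$

We claim that $e=1$. By (3.0.1) we have $\Delta(a,b)=-\Delta(k-r-a,-r-e-b)$, so $\Delta$ also vanishes on the line $b=1-r-e$. If $e\ge2$, this line is different from those in (3.2.1). The leading form of $\Delta$, which is $(aM+bA)^{2r-1}\cdot W/(2r-1)!$, is then divisible by $b^{r+1}$. It follows that $M^{r-1}\cdot H^r\cdot W=0$, that is, $\dim\varphi(W)<r-1$. This contradicts the bound on the fibres in 2.2.

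Now let $q(a)=\chi(a,0)$, a polynomial of degree $2r$ with positive leading coefficient. Since $e=1$, (3.2.1) gives
$$\chi(a,-j)=q(a-jk)\qquad\text{for }0\le j\le r.\tag{3.2.2}$$
By (3.0.1) and (3.0.3) it follows that $q(a)=q(-r-rk-a)$, and that $q$ vanishes at the numbers
$$-i-jk,\qquad 0<i<r,\quad 0\le j\le r.$$

We claim that $k=1$. If $r\ge3$ and $k\ge2$, the values $i=1,2$ already give $2r+2$ distinct roots, which is too many. If $r=2$, put $t=a+1+k$. Then $q$ is an even quartic in $t$ vanishing at $0$ and $\pm k$, so it is a positive multiple of $t^2(t^2-k^2)$. By (3.0.2) and (3.2.2) we have $q(-ck)+q(-2k)=0$. Both terms are non-positive, since the corresponding values of $t$ are $1$ or $1-k$. So $q(-2k)=0$, which forces $k=1$.

Thus $q$ vanishes at $-1,\dots,-(2r-1)$, and by symmetry its last root is $-r$:
$$q(a)=\binom{a+2r-1}{2r-1}\Bigl(1+\frac ar\Bigr).$$
Hence $\chi(0,-j)=q(-j)=0$ for $1\le j\le r$, and $q(1)=2r+2$. ∎

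In both cases we have found $r$ roots of the polynomial $\chi(0,b)$, which has degree $r+1$. By (3.0.2) the sum of all its roots is $-(r+1)(r+c)/2$, so the last root is $-c(r+1)/2$. We have proved the following

**Corollary 3.3.** *The Hilbert polynomial of $(Y,A)$ is*
$$\chi(0,b)=\binom{b+r}{r}\Bigl(1+\frac{2b}{c(r+1)}\Bigr).$$

## 4. Classification.

*(4.0).* By 2.2 the dimension of $Z$ is $r$, $r+1$ or $2r$. Once $A$ is known to be integral, we write $\mathcal O_Y(1)=\mathcal O(A)$ and
$$\mathcal G=\mathcal E(-1)=p_*\mathcal O(M).$$
This sheaf has rank $r$ and $c_1(\mathcal G)=cA$. By 1.1, the kernel of any surjection from a vector bundle onto $\mathcal G$ is locally free.

**Lemma 4.1.** *If $\dim Z=r$, then $A$ is integral. The base $Y$ is $\mathbf Q^{r+1}$ for $c=1$ and $\mathbf P^{r+1}$ for $c=2$, and $\mathcal G\cong\mathcal O^{r+1}/\mathcal O(-c)$.*

**Proof.** The polynomial $\chi(a,0)$ has degree $r$, so by 3.1 it equals $\binom{a+r}r$. Hence $M^r=1$ on $Z$. Also $M^r\cdot F=1$. The finite map $F\to Z$ therefore has degree one, and it is an isomorphism since $Z$ is normal. So $Z=\mathbf P^r$ and $M$ is the pull-back of a hyperplane. Thus $A=H-M$ is integral, and (b) identifies $Y$.

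The $r+1$ sections which span $\mathcal O(M)$ restrict to a base point free, hence complete, system of linear forms on each fibre of $p$. They therefore span $\mathcal G$. The kernel of $\mathcal O^{r+1}\to\mathcal G$ is a line bundle with first Chern class $-cA$. ∎

**Lemma 4.2.** *If $\dim Z>r$, then $c=2$, $A$ is integral and $Y\cong\mathbf P^{r+1}$.*

**Proof.** By 2.3 we have $p(W)=Y$, so $Y$ is covered by curves $C$ through $y$ with $A\cdot C\le1$. Given an effective divisor $B\equiv mA$, $m\in\mathbb Q$, choose such a curve not contained in $B$. We get
$$\operatorname{mult}_yB\le B\cdot C\le m.\tag{4.2.1}$$
If $\operatorname{mult}_yB=m$, then every component of $B$ contains $y$. Indeed, $\rho(Y)=1$, so removing a component which misses $y$ would decrease $m$ without changing the multiplicity.

Fix coordinates at $y$ and a local trivialisation of $\mathcal O(dA)$. For a positive multiple $m$ of $d$, (4.2.1) says that the map
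$$H^0(Y,mA)\longrightarrow\mathcal O_{Y,y}/\mathfrak m_y^{m+1}$$
is injective. Its target has dimension $\binom{m+r}{r}\bigl(1+\frac m{r+1}\bigr)$. Comparing with 3.3, we see that $c=2$ and that the map is bijective. So every form $g$ of degree $m$ in the coordinates is the $m$-jet of a unique section $s_g$ of $mA$. Uniqueness implies $s_gs_{g'}=s_{gg'}$.

Let $u,v$ be two of the coordinates. Let $B_1,B_2,B_3\in|dA|$ be the divisors of the sections with jets $u^d$, $v^d$ and $uv^{d-1}$. The identity $(uv^{d-1})^d=u^d(v^d)^{d-1}$ gives
$$dB_3=B_1+(d-1)B_2 .$$
A common component of $B_1$ and $B_2$ would pass through $y$, and the leading form of its equation would divide both $u^d$ and $v^d$. So there is none. Consequently all multiplicities of $B_1$ are divisible by $d$, and $A\equiv B_1/d$ is integral. Since $-K_Y=(r+2)A$, we conclude by (b). ∎

**Lemma 4.3.** *If $\dim Z>r$, then $H^i(\mathcal G(-i))=0$ for all $i>0$. Thus $\mathcal G$ is spanned. Moreover $h^0(\mathcal G)=\chi(1,0)$.*

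**Proof.** By (1.2), the cohomology of $\mathcal G(-i)$ is that of the divisor
$$M-iA=K_X+(r+1)M+(r-i)A.$$
For $0\le i<r$ all its higher cohomology vanishes by (a); the case $i=0$ gives $h^0(\mathcal G)$. For $i=r$, the divisor $(r+1)M$ is nef of numerical dimension $\dim Z>r$, so $H^r$ vanishes, again by (a). Finally $H^{r+1}(\mathcal G(-r-1))$ is dual to $\operatorname{Hom}(\mathcal G,\mathcal O(-1))$. This group is zero because $\mathcal G$ is nef on a general line. Now apply (e). ∎

**Lemma 4.4.** *If $\dim Z=r+1$, then $\mathcal G\cong\mathcal O^{r+2}/\mathcal O(-1)^2$.*

**Proof.** The divisor $M$ is now Cartier on $Z$, so its degree $\gamma=M^{r+1}$ there is a positive integer. By 3.1,
$$\chi(a,0)=\binom{a+r}r\Bigl(1+\frac{\gamma a}{r+1}\Bigr).$$
Since $\varphi(W)\subset\varphi(F)\ne Z$, the variety $W$ is a divisor with $W\cdot\ell=0$. It is therefore the pull-back of an effective Cartier divisor $B\equiv kM$ on $Z$, where $k=W\cdot\lambda\ge1$. As $W$ is reduced and $B$ is supported in $\varphi(F)$, we have $B=\varphi(F)$. Thus
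$$k\gamma=M^r\cdot\varphi(F)\le M^r\cdot F=1 .$$
So $\gamma=1$ and $h^0(\mathcal G)=r+2$.

Let $\mathcal K$ be the kernel of the evaluation $\mathcal O^{r+2}\to\mathcal G$. It is a bundle of rank 2 with $c_1=-2$. We have $H^1(\mathcal K)=0$ by construction, and $H^i(\mathcal K(1-i))=H^{i-1}(\mathcal G(1-i))=0$ for $2\le i\le r+1$ by 4.3. By (e), $\mathcal K(1)$ is spanned. Having trivial determinant, it is trivial. ∎

**Lemma 4.5.** *If $\dim Z=2r$, then*
$$\mathcal G\cong(\mathcal O(1)\oplus\mathcal O^r)/\mathcal O(-1)\cong(T\mathbf P^{r+1}(-1)\oplus\mathcal O(1))/\mathcal O^2,$$
*and $X$ is the blow-up of $\mathbf Q^{2r}$ along a linear $\mathbf P^{r-1}$.*

**Proof.** By 3.2 we have $h^0(\mathcal G)=2r+2$, and the divisor $W\in|M-A|$ gives an injection $\mathcal O(1)\to\mathcal G$. This accounts for $r+2$ sections. Completing them to a basis and using 4.3, we get a surjection $\mathcal O(1)\oplus\mathcal O^r\to\mathcal G$. Its kernel is a line bundle of degree $-1$:
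$$0\longrightarrow\mathcal O(-1)\xrightarrow{(g,x_1,\dots,x_r)}\mathcal O(1)\oplus\mathcal O^r\longrightarrow\mathcal G\longrightarrow0 .$$
Here $g$ is a quadratic form and the $x_i$ are linear. By 1.1 their common zero scheme is finite and reduced. So the $x_i$ define a line, on which $g$ has two distinct zeros. After an automorphism of the middle term we may assume that $g=uv$, where $u,v,x_1,\dots,x_r$ are homogeneous coordinates on $Y$.

The bundle $\mathbf P(\mathcal O(1)\oplus\mathcal O^r)$ is the blow-up of $\mathbf P^{2r+1}$, with coordinates $u,v,x_i,z_i$, along the subspace $\Lambda=\{u=v=x_1=\dots=x_r=0\}\cong\mathbf P^{r-1}$. In it, $X$ is the strict transform of the smooth quadric $uv+\sum x_iz_i=0$, which contains $\Lambda$.

By the Euler sequence, $T\mathbf P^{r+1}(-1)\oplus\mathcal O(1)$ is the cokernel of
$$(u,v,0,x_1,\dots,x_r):\mathcal O(-1)\longrightarrow\mathcal O^2\oplus\mathcal O(1)\oplus\mathcal O^r.$$
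The surjection $\mathcal O^2\oplus\mathcal O(1)\to\mathcal O(1)$, $(\alpha,\beta,w)\mapsto v\alpha+w$, has kernel $\mathcal O^2$ and sends $(u,v,0)$ to $uv$. It induces the second presentation of $\mathcal G$. ∎

In each case we have presented $\mathcal G$ as the cokernel of a map of vector bundles. In 4.1 and 4.4 this map also gives the equations of $X$ in $Y\times\mathbf P^r$ and in $Y\times\mathbf P^{r+1}$. By 1.1 its degeneracy scheme is the reduced set $S$, so Porteous' formula gives $\#S=c_{r+1}(\mathcal G)$. This number equals $c_{r+1}(\mathcal E)$, since twisting does not change $c_{r+1}$ of a sheaf of rank $r$. It is read off from the total Chern class of $\mathcal G$, which is $(1-cA)^{-1}$ in 4.1, $(1-A)^{-2}$ in 4.4 and $(1+A)(1-A)^{-1}$ in 4.5. This completes the proof of the following

**Theorem 4.6** (Ballico–Wiśniewski). *Let $X$ be a Fano manifold of dimension $2r$ and index $r$, with $-K_X=rH$. Suppose that $p:X=\mathbf P(\mathcal E)\to Y$ is the projectivization of a non-locally free sheaf over a normal variety, twisted so that $\mathcal E=p_*\mathcal O(H)$. Then $p$ has exactly $c_{r+1}(\mathcal E)$ fibres of dimension $r$, and we are in one of four cases.*

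*(i) The base is $\mathbf P^{r+1}$, and $X$ is cut out in $\mathbf P^{r+1}\times\mathbf P^{r+1}$ by two equations of bidegree $(1,1)$:*
$$\mathcal E(-1)=\mathcal O^{r+2}/\mathcal O(-1)^2,\qquad c_{r+1}(\mathcal E)=r+2.$$

*(ii) The base is $\mathbf P^{r+1}$, and $X$ is the quadric $\mathbf Q^{2r}$ blown up along a linear $\mathbf P^{r-1}$:*
$$\mathcal E(-1)=(T\mathbf P^{r+1}(-1)\oplus\mathcal O(1))/\mathcal O^2,\qquad c_{r+1}(\mathcal E)=2.$$

*(iii) The base is $\mathbf P^{r+1}$, and $X\subset\mathbf P^{r+1}\times\mathbf P^r$ is a divisor of degree $2$ on the first factor and degree $1$ on the second:*
$$\mathcal E(-1)=\mathcal O^{r+1}/\mathcal O(-2),\qquad c_{r+1}(\mathcal E)=2^{r+1}.$$

*(iii′) The base is $\mathbf Q^{r+1}$, and $X\subset\mathbf Q^{r+1}\times\mathbf P^r$ is a divisor of bidegree $(1,1)$:*
$$\mathcal E(-1)=\mathcal O^{r+1}/\mathcal O(-1),\qquad c_{r+1}(\mathcal E)=2.$$
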